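\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ra}{\longrightarrow}

\title[The exact stability constant]{The exact stability constant for weighted composition operators on $C(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\epsilon>0$, and let $T:C(X)\ra C(Y)$ be a linear map such that $\|(Tf)(Tg)\|_\infty\le\epsilon\|f\|_\infty\|g\|_\infty$ whenever $fg\equiv0$. Araujo and Font proved that, if $T$ is continuous, then it lies within $\sqrt{17\epsilon/2}$ of a disjointness preserving map. We answer two questions:

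1.- Is the continuity of $T$ needed?

2.- For a given space $X$, what is the best constant in place of $\sqrt{17/2}$?

Continuity is never needed, and we find the best constant for every compact metrizable $X$. For infinite $X$ it is $1+\sqrt2$ if $X$ is a finite disjoint union of points, arcs and circles, and $(3+\sqrt{17})/\sqrt8$ if $X$ is any other absolute neighborhood retract. For the remaining spaces it is given by a retraction invariant, and its values are $\sqrt8$ and the terms of a sequence decreasing from $\sqrt{17/2}$ to $\sqrt8$.
\end{abstract}

\maketitle

\section{Introduction}

A stability theorem bounds the distance from an approximate solution of a problem to the exact solutions. When the theorem covers a whole class of spaces, one space is enough to make its constant sharp, and the right constant for all the others may remain unknown. This is the situation for operators which almost preserve disjointness.

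Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Throughout, $X$ and $Y$ are nonempty compact Hausdorff spaces, $X$ has at least two points, and $C(X)$ is the space of continuous $\mathbb K$-valued functions with the supremum norm.

\begin{defn}
A linear map $T:C(X)\ra C(Y)$, continuous or not, is {\em $\epsilon$-disjointness preserving} if
\[\|(Tf)(Tg)\|_\infty\le\epsilon\|f\|_\infty\|g\|_\infty\quad\text{whenever }fg\equiv0.\]
For $\epsilon=0$ it is called {\em disjointness preserving}. We write $\dd(T)$ for the infimum of $\|T-S\|$ over all disjointness preserving linear maps $S:C(X)\ra C(Y)$.
\end{defn}

The continuous disjointness preserving maps are the {\em weighted composition maps} $Sf=a\cdot f\circ h$, where $a\in C(Y)$ and $h:Y\ra X$ is continuous on $\{a\ne0\}$ (see \cite{Jz}). So for continuous $T$, the number $\dd(T)$ is the distance from $T$ to these maps.

\begin{defn}
The {\em stability constant} $\sigma(X)$ is the least number such that $\dd(T)\le\sigma(X)\sqrt\epsilon$ for all $Y$, all $\epsilon>0$ and all $\epsilon$-disjointness preserving $T:C(X)\ra C(Y)$.
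\end{defn}

Dolinar \cite{Dol} obtained $\dd(T)\le20\sqrt\epsilon$ when $T$ is continuous or surjective. For continuous $T$, Araujo and Font lowered the bound to $\sqrt{17\epsilon/2}$, and built a set $X\subset\mathbb R^3$ for which it is attained (\cite[Theorem 2.1 and Example 9.6]{AF}; see also \cite{AF1}). They also showed that the constant is $2$ for finite $X$, at least $2$ for every $X$, and at least $\sqrt8$ for a convergent sequence. Related estimates appear in \cite{AF2}, \cite{AF3} and \cite{KN}, and a version of the problem for Banach lattices in \cite{OT}. To our knowledge, the following two questions were open, the second one even for $X=[0,1]$.
\begin{enumerate}
\item {\sc Continuity.} Does stability hold for all linear maps?
\item {\sc The best constant.} What is $\sigma(X)$ for a given $X$?
\end{enumerate}

\medskip
{\sc Continuity.} The bound $\sqrt{17\epsilon/2}$ holds for all $X$ and $Y$, with no assumption of continuity or surjectivity (Theorem~\ref{general}).

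\medskip
{\sc The best constant.} We determine $\sigma(X)$ for every metrizable $X$ (Theorem~\ref{main}). For instance, it is $1+\sqrt2$ for an interval or a circle, $(3+\sqrt{17})/\sqrt8$ for a square or the Hilbert cube, $\sqrt8$ for the Cantor set or a convergent sequence, and $\sqrt{17/2}$ for the Sierpi\'nski carpet. In particular, $\sigma(X)$ detects whether $X$ is an absolute neighborhood retract (ANR). We also show that $\sigma(X)$ takes infinitely many values on metrizable spaces, and that they accumulate only at $\sqrt8$ (Theorem~\ref{values}).

\medskip
{\bf Notation.}

{\em Functionals and measures.} We identify $C(X)'$ with the regular Borel measures on $X$. Topological terms in $C(X)'$ always refer to the weak$^*$ topology. The total variation of $\mu$ is $|\mu|$, evaluation at $x$ is $\delta_x$, and $W:=\{a\delta_x:a\in\mathbb K,\ x\in X\}$. For a linear map $T$ we put $T_y(f):=(Tf)(y)$. Continuous operators $T$ correspond to continuous maps $y\mapsto T_y$ from $Y$ to $C(X)'$, and $\|T\|=\sup_y\|T_y\|$.

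\smallskip
{\em The sets $K$ and $K_N$.} Dividing $T$ by $\sqrt\epsilon$, we take $\epsilon=1$ in the proofs. We denote by $K$ the set of $1$-disjointness preserving elements of $C(X)'$, and put $K_N:=\{\mu\in K:\|\mu\|\le N\}$. This set is compact, and metrizable if $X$ is.

\smallskip
{\em The sets $P_\omega(X)$.} We regard $X$ as a subset of the space $P(X)$ of regular probability measures, through $x\mapsto\delta_x$. For $0<\omega\le1/4$ we put
\[P_\omega(X):=\{\nu\in P(X):\nu(A)\,\nu(X\setminus A)\le\omega\text{ for all Borel sets }A\}.\]
Thus $P_{1/4}(X)=P(X)$.

\smallskip
{\em The constants $c_1$ and $c_2$.} Let $\kappa(t):=\frac12\big(t+\sqrt{t^2+4}\big)$, and
\[c_1:=\kappa(2)=1+\sqrt2\approx2.414,\qquad c_2:=\kappa\Big(\frac3{\sqrt2}\Big)=\frac{3+\sqrt{17}}{\sqrt8}\approx2.518.\]
For comparison, $\sqrt8\approx2.828$ and $\sqrt{17/2}\approx2.915$.

\section{Main results I: How close. Arbitrary linear maps}

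The first result is proved in Section~\ref{rules}. Its constant is sharp by \cite[Example 9.6]{AF}.

\begin{thm}\label{general}
Let $\epsilon>0$, and let $T:C(X)\ra C(Y)$ be any $\epsilon$-disjointness preserving linear map. Then there is a disjointness preserving linear map $S$ such that $\|T-S\|\le\sqrt{17\epsilon/2}$.
\end{thm}

\section{Main results II: How close and how far. The best constant for each $X$}

We call $X$ {\em elementary} if it is a finite disjoint union of points, arcs and simple closed curves. We also define
\[\omega(X):=\sup\{\omega\in(0,1/4]:X\text{ is a neighborhood retract of }P_\omega(X)\}.\]
One always has $2/9\le\omega(X)\le1/4$ (Remark~\ref{twoninths}).

\begin{thm}\label{main}
Let $X$ be metrizable. Then
\[\sigma(X)=\begin{cases}
2&\text{if $X$ is finite,}\\[2pt]
1+\sqrt2&\text{if $X$ is infinite and elementary,}\\[2pt]
(3+\sqrt{17})/\sqrt8&\text{if $X$ is an ANR and is not elementary,}\\[2pt]
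\sqrt{4+1/\omega(X)}&\text{if $X$ is not an ANR.}
\end{cases}\]
Furthermore, for each $0<\epsilon\le2/17$ there are a metrizable $Y$ and an $\epsilon$-disjointness preserving $T:C(X)\ra C(Y)$ with $\|T\|=1$ and $\dd(T)=\sigma(X)\sqrt\epsilon$.
\end{thm}

The second and third constants do not require a special space $Y$. By a {\em triod} we mean a copy of three segments joined at a common end point, its vertex.

\begin{thm}\label{pairs}
Let $X$ and $Y$ be infinite and metrizable, and let $0<\epsilon\le2/17$. Then there is an $\epsilon$-disjointness preserving $T:C(X)\ra C(Y)$ with $\|T\|=1$ and $\dd(T)\ge c_1\sqrt\epsilon$.

If $X$ contains a triod and $Y$ contains a copy of a two-dimensional disc, then $T$ can be chosen with $\dd(T)\ge c_2\sqrt\epsilon$.
\end{thm}

Thus, for operators from $C([0,1]^m)$ to itself, the best constant is $c_1$ if $m=1$ and $c_2$ if $m\ge2$. For many other spaces the invariant $\omega(X)$ can be evaluated.

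\begin{cor}\label{explicit}
Let $X$ be metrizable.
\begin{enumerate}
\item $X$ is an ANR if and only if $\sigma(X)<\sqrt8$.
\item If $X\subset\mathbb R$ has infinitely many components, then $\sigma(X)=\sqrt8$.
\item If $X$ is finite-dimensional and locally connected, and is not an ANR, then $\sigma(X)=\sqrt{17/2}$.
\end{enumerate}
\end{cor}

These results are proved in Sections~\ref{close} and~\ref{far}.

\section{Main results III: The values of the constant}

\begin{thm}\label{values}
The values of $\sigma(X)$ for metrizable $X$ are $2$, $c_1$, $c_2$, $\sqrt8$, and the terms of a strictly decreasing sequence with limit $\sqrt8$. This sequence begins with $\sqrt{17/2}$ and $7/\sqrt6$, its terms have rational squares, and it contains
\[\sqrt{8+\frac4{n^2-1}}\qquad\text{for every odd }n\ge3.\]
\end{thm}

The proof occupies Sections~\ref{examples} and~\ref{discrete}.

\begin{rem}
We do not know whether the sequence has terms other than those displayed. Nor do we determine $\sigma(X)$ for nonmetrizable $X$. Our upper bounds hold for all $\epsilon>0$, but among operators of norm one we prove them sharp only for $\epsilon\le2/17$, which covers the range of \cite[Theorem 2.1]{AF}.
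\end{rem}

\section{Heavy sets for continuous linear functionals}

The two lemmas of this section adapt facts from \cite[Sections 6--8]{AF}. We prove them in the form we need. We shall often use the identity
\begin{equation}\label{norm}
\|\mu-a\delta_x\|=\|\mu\|-|\mu(\{x\})|+|\mu(\{x\})-a|.
\end{equation}

A Borel set $A$ is {\em heavy} for $\mu$ if $|\mu|(A)>\|\mu\|/2$. We say that $\mu$ {\em has gap} $u>0$ if $\big||\mu|(A)-|\mu|(X\setminus A)\big|\ge u$ for all Borel sets $A$. In that case exactly one of $A$ and $X\setminus A$ is heavy. Heavy sets then have mass at least $(\|\mu\|+u)/2$, and the others at most $(\|\mu\|-u)/2$.

\begin{lem}\label{gap}
Let $\mu\in C(X)'$.
\begin{enumerate}
\item $\mu\in K$ if and only if $|\mu|(A)\,|\mu|(X\setminus A)\le1$ for all Borel sets $A$. In particular, if $\mu\in K$ and $\|\mu\|>2$, then $\mu$ has gap $\sqrt{\|\mu\|^2-4}$.
\item Suppose that $\mu$ has gap $u$, and let $B:=\{x:|\mu|(\{x\})\ge u\}$. Then $A$ is heavy if and only if $A\cap B$ is heavy.
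\item If the finite set $B$ in {\rm(2)} is linearly ordered, then there is a unique $b\in B$, the {\em median} of $\mu$, such that $\{x\in B:x\le b\}$ and $\{x\in B:x\ge b\}$ are both heavy.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Sufficiency follows from $|\mu(f)|\le\|f\|_\infty|\mu|(\{f\ne0\})$. Conversely, for $U$ open, $|\mu|(U)$ is the supremum of $|\mu(f)|$ over the $f$ with $\|f\|_\infty\le1$ vanishing off $U$. So $\mu\in K$ gives $|\mu|(U)|\mu|(V)\le1$ for disjoint open sets, hence for disjoint compact sets, and by regularity for disjoint Borel sets.

(2) By regularity and compactness, $X\setminus B$ is a finite union of Borel sets of mass less than $u$. Removing one of them from a heavy set leaves mass greater than $(\|\mu\|-u)/2$, and so leaves a heavy set. Remove them one at a time.

(3) By (2), the least $b$ for which $\{x\in B:x\le b\}$ is heavy has the required property. It is unique because heavy sets intersect.
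\end{proof}

Put
\[G(\mu):=\max_{x\in X}\big(2|\mu(\{x\})|-\|\mu\|\big)^+.\]
If $G(\mu)>0$, exactly one singleton is heavy, and we denote its point by $p(\mu)$. For $c>2$ we also put
\[\vartheta_c(t):=\frac{\big(\sqrt{t^2+4}-c\big)^+}{t}\quad(t>0),\qquad\vartheta_c(0):=0.\]
This continuous function has values in $[0,1)$ and vanishes on $[0,\sqrt{c^2-4}]$. It is nondecreasing, since beyond that interval
\begin{equation}\label{deriv}
\vartheta_c'(t)=t^{-2}\big(c-4/\sqrt{t^2+4}\big).
\end{equation}

\begin{lem}\label{dom}
Let $\mu\in K$.
\begin{enumerate}
\item $G(\mu)\le|\int f\,d\mu|$ for every continuous $f:X\ra\mathbb C$ with $|f|\equiv1$.
\item If $G(\mu)>0$, then $\|\mu\|\le\sqrt{G(\mu)^2+4}$. If $\|\mu\|>3/\sqrt2$, then $G(\mu)>1/\sqrt2$.
\item For $t>0$, the set $K_N\cap\{G\ge t\}$ is compact, and $p$ is continuous on it.
\item For $0\le\theta\le1$ and $x\in X$,
\[\|\mu-\theta\mu(\one)\delta_x\|\le\|\mu\|+\theta\big(\|\mu\|-2|\mu(\{x\})|\big).\]
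This is at most $c$ if $G(\mu)>0$, $x=p(\mu)$ and $\theta\ge\vartheta_c(G(\mu))$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the triangle inequality.

(2) The first claim is Lemma~\ref{gap}(1) with $A=\{p(\mu)\}$. If $\|\mu\|>3/\sqrt2$, the gap $u=\sqrt{\|\mu\|^2-4}$ exceeds $\|\mu\|/3$, so the set $B$ of Lemma~\ref{gap}(2) has at most two points. One of them is therefore heavy, and $G(\mu)\ge u>1/\sqrt2$.

(3) By \eqref{norm}, we have $2|\mu(\{x\})|-\|\mu\|\ge t$ if and only if $\|\mu-a\delta_x\|\le|a|-t$ for some $a$ with $|a|\le N$. The norm is lower semicontinuous, so these pairs $(\mu,x)$ form a compact subset of $K_N\times X$. This subset is the graph of $p$ over $K_N\cap\{G\ge t\}$.

(4) The inequality holds for $\theta=0$ and, by \eqref{norm}, for $\theta=1$. Convexity gives the other values. For $x=p(\mu)$ its right side is at most $\sqrt{G(\mu)^2+4}-\theta G(\mu)$.
\end{proof}

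\begin{rem}\label{twoninths}
A probability measure $\nu$ lies in $P_\omega(X)$ exactly when $\nu/\sqrt\omega\in K$. By (2) and (3), $p$ retracts $P_\omega(X)$ onto $X$ whenever $\omega<2/9$. Hence $\omega(X)\ge2/9$.
\end{rem}

\section{From functionals to arbitrary linear maps}\label{rules}

A {\em $c$-rule} on $K_N$ is a continuous map $\Phi:K_N\ra W$ such that $\|\mu-\Phi(\mu)\|\le c$ for all $\mu$, and $\Phi(a\delta_x)\in\mathbb K\delta_x$ whenever $x\in X$ and $|a|\le N$.

\begin{prop}\label{reduction}
Suppose that there is a $c$-rule on $K_N$ for every $N$. Then for every $1$-disjointness preserving linear $T:C(X)\ra C(Y)$ there is a disjointness preserving linear $S$ with $\|T-S\|\le c$.
\end{prop}

\begin{proof}
Say that a linear functional is {\em concentrated at} $x$ if it annihilates every function vanishing near $x$. A functional concentrated at two different points is zero, and a continuous functional concentrated at $x$ is a multiple of $\delta_x$.

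Let $\varphi$ be an unbounded $1$-disjointness preserving functional. We claim that it is concentrated at some $x$, and that $\varphi+b\delta_x$ preserves disjointness for all $b\in\mathbb K$. (That $\varphi$ itself preserves disjointness is due to Dolinar \cite{Dol}.) By a partition of unity argument, there is $x$ such that, for each neighborhood $U$ of $x$, $\varphi$ is unbounded on the functions vanishing off $U$. If $f$ vanishes on $U$, then $|\varphi(f)\varphi(g)|\le\|f\|_\infty\|g\|_\infty$ for all those functions $g$, so $\varphi(f)=0$.

Now let $fg\equiv0$. If one of $f,g$ is nonzero at $x$, the other vanishes near $x$ and is annihilated by $\varphi+b\delta_x$. If $f(x)=g(x)=0$, choose $f_j\to f$ uniformly, with $f_jg\equiv0$ and $f_j$ vanishing near $x$. Then
\[|\varphi(f)\varphi(g)|=|\varphi(f-f_j)\varphi(g)|\le\|f-f_j\|_\infty\|g\|_\infty\ra0.\]
This proves the claim.

Let $Y_1$ be the set of $y$ for which $T_y$ is continuous, and put $N:=\max\{3/\sqrt2,\sqrt{\|T\one\|_\infty^2+4}\}$. By Lemma~\ref{dom}(1) and (2), $Y_1=\{y:\|T_y\|\le N\}$, so $Y_1$ is closed. Next, the set
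\[H:=\{(y,x)\in Y\times X:T_y\text{ is concentrated at }x\}\]
is closed. Indeed, its complement is the union of the sets $\{Tf\ne0\}\times U$, where $U$ is open and $f$ vanishes on $U$. Its projection $Y_2$ on $Y$ is thus closed, and $Y=Y_1\cup Y_2$ by the claim. For $(y,x)\in H$, the functional $A_y:=T_y(\one)\delta_x\in K_N$ depends only on $y$. It is continuous in $y\in Y_2$, because $H\ra Y_2$ is a quotient map. Also $A_y=T_y$ on $Y_1\cap Y_2$.

Let $\Phi$ be a $c$-rule on $K_N$. The formulas
\[R_y:=T_y-\Phi(T_y)\quad(y\in Y_1),\qquad R_y:=A_y-\Phi(A_y)\quad(y\in Y_2)\]
therefore define an operator $R:C(X)\ra C(Y)$ with $\|R\|\le c$. Put $S:=T-R$. If $y\in Y_1$, then $S_y\in W$. Otherwise $S_y=T_y+b\delta_x$ for some $b$, where $T_y$ is concentrated at $x$. In both cases $S_y$ preserves disjointness, and hence so does $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $c:=\sqrt{17/2}$, so that $\vartheta_c$ vanishes on $[0,3/\sqrt2]$. By Lemma~\ref{dom}, the sets $\{G\ge1/\sqrt2\}$ and $\{\|\mu\|\le3/\sqrt2\}$ are closed in $K_N$ and cover it. Put $\Phi(\mu):=\vartheta_c(|\mu(\one)|)\mu(\one)\delta_{p(\mu)}$ on the first and $\Phi(\mu):=0$ on the second. The definitions agree on the intersection, and $\Phi$ is a $c$-rule by Lemma~\ref{dom}. Apply Proposition~\ref{reduction}.
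\end{proof}

The next lemma will produce rules with smaller $c$. As in \cite{AF}, the weight is a multiple of $\mu(\one)$. Here, however, it may be nonzero at measures with no heavy point.

\begin{lem}\label{glue}
Let $c\ge3/\sqrt2$, and let $v$ be a continuous function on $K_N$ with $G(\mu)\le v(\mu)\le|\mu(\one)|$. Put
\[a(\mu):=\vartheta_c(v(\mu))\,\mu(\one),\qquad Z:=\{\mu\in K_N:v(\mu)\ge\sqrt{c^2-4}\}.\]
Let $F$ be closed, with $Z\cap W\subset F\subset Z$. Let $h$ be a continuous map from a neighborhood of $F$ in $Z$ to $X$, with $h=p$ on $Z\cap W$. Suppose that each $\mu\in Z$ satisfies at least one of the following:
\begin{itemize}
\item[(A)] $\mu\in F$ and $\|\mu-a(\mu)\delta_{h(\mu)}\|\le c$;
\item[(B)] $\|\mu\|+|a(\mu)|\le c$.
\end{itemize}
Then there is a $c$-rule on $K_N$. Moreover, {\rm(B)} holds whenever $\kappa(\|\mu\|)\le c$.
\end{lem}

\begin{proof}
Take a continuous $\chi:Z\ra[0,1]$, equal to $1$ on $F$ and supported in the interior of the domain of $h$. Put $\Phi(\mu):=\chi(\mu)a(\mu)\delta_{h(\mu)}$ on this domain and $\Phi(\mu):=0$ elsewhere. Then $\Phi$ is continuous on $Z$ and vanishes on $\{v\le\sqrt{c^2-4}\}$, so it is continuous on $K_N$. It maps multiples of $\delta_x$ to multiples of $\delta_x$. The bound $\|\mu-\Phi(\mu)\|\le c$ follows from (A) or (B) on $Z$, and from Lemma~\ref{dom}(2) off $Z$. The last assertion holds because $|a(\mu)|\le(\sqrt{\|\mu\|^2+4}-c)^+$.
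\end{proof}

\section{How close. The best constant: Proofs}\label{close}

From now on $X$ is metrizable. We use the following classical results.
\begin{itemize}
\item[(T1)] If $X$ is an ANR, then it is locally connected, and every continuous map into $X$ from a closed subset of a metrizable space extends to a neighborhood. Since $P(X)$ is affinely homeomorphic to a compact convex subset of $\ell_2$, the space $X$ is an ANR if and only if it is a neighborhood retract of $P(X)$ (see \cite{Bor}).
\item[(T2)] Let $\Psi$ be a lower semicontinuous map from a compact metrizable space $Z$ to the nonempty closed convex subsets of $P(X)$. Then every continuous selection of $\Psi$ on a closed subset of $Z$ extends to a continuous selection on $Z$ (Michael \cite{Mi}).
\item[(T3)] A locally connected metrizable continuum containing no triod is a point, an arc or a simple closed curve (see \cite[Chapter VIII]{Na}).
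\item[(T4)] A finite-dimensional, locally connected $X$ is an ANR if, for each $k\ge1$, every neighborhood $U$ of a point contains a neighborhood $V$ of it such that all maps $S^k\ra V$ are null-homotopic in $U$ (see \cite[Chapter V]{Bor}).
\end{itemize}
In the next three proofs we fix $N$ and verify the hypotheses of Lemma~\ref{glue}, whose notation we keep. Proposition~\ref{reduction} then gives $\sigma(X)\le c$.

\begin{prop}\label{anr}
If $X$ is an ANR, then $\sigma(X)\le c_2$.
\end{prop}

\begin{proof}
Take $c:=c_2$, $v(\mu):=|\mu(\one)|$ and $F:=Z\cap\{G\ge1/\sqrt2\}$. By (T1), $p|_F$ extends to a map $h$ on a neighborhood of $F$. On $F$, (A) holds by Lemma~\ref{dom}(4). On $Z\setminus F$ we have $\|\mu\|\le3/\sqrt2$, so $\kappa(\|\mu\|)\le c$ and (B) holds.
\end{proof}

\begin{prop}\label{elementary}
If $X$ is elementary, then $\sigma(X)\le c_1$.
\end{prop}

\begin{proof}
Fix $c>c_1$, and $s_0>2$ with $\kappa(s_0)\le c$. Give $X$ a metric $\varrho$ in which each component is a point, $[0,1]$ or $\mathbb R/2\mathbb Z$, and points of different components are at distance $1$. Every closed ball of radius $1/2$ is then isometric to a real interval, possibly degenerate. Put
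\[v(\mu):=\min\Big\{\Big|\int e^{i\tau\varrho(x,z)}\,d\mu(z)\Big|:x\in X,\ 0\le\tau\le20\pi\Big\}.\]
The integrands form a norm compact set containing $\one$. Hence $v$ is continuous on $K_N$, and $G(\mu)\le v(\mu)\le|\mu(\one)|$.

Write $s:=\|\mu\|$ and, if $s>2$, $u:=\sqrt{s^2-4}$. Let $E:=E_1\cup E_2$, where
\begin{align*}
E_1&:=\{\mu\in K_N:G(\mu)\ge1/\sqrt2\},\\
E_2&:=\{\mu\in K_N\setminus E_1:s>s_0,\ v(\mu)>s-\tfrac9{10}u\}.
\end{align*}
If $\mu\notin E_1$ and $s>2$, then $s\le3/\sqrt2$ and $u\le1/\sqrt2$, so
\begin{equation}\label{small}
s-2\le u^2/4\le u/5.
\end{equation}
We write $\vartheta:=\vartheta_{c_1}$. Note that $\vartheta_c\le\vartheta$ and $\vartheta(2)=(\sqrt2-1)/2=c_1/2-1$.

\smallskip
{\em Step 1. Condition {\rm(B)} holds off $E$.} This is clear if $s\le s_0$. Otherwise $v:=v(\mu)\le s-\frac9{10}u\le2-\frac7{10}u$. If $\vartheta(v)=0$, then (B) reduces to $s\le c$, which is true. If $\vartheta(v)>0$, then \eqref{deriv} gives $\vartheta'\ge(c_1-4/c_1)/4>3/16$ on $[v,2]$. Hence $\vartheta(v)\le\vartheta(2)-u/8$ and, as $c_1<5/2$,
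\[s+|a(\mu)|\le s(1+\vartheta(v))\le\Big(2+\frac u5\Big)\Big(\frac{c_1}2-\frac u8\Big)\le c_1.\]

\smallskip
{\em Step 2. Definition of $h$ on $E$.} For $\mu\in E_1$ put $B_\mu:=\{p(\mu)\}$ and $h(\mu):=p(\mu)$. The inequality in (A) holds by Lemma~\ref{dom}(4).

For $\mu\in E_2$ put $B_\mu:=\{x:|\mu|(\{x\})\ge u\}$. This set has diameter less than $1/10$. Indeed, suppose that $x,z\in B_\mu$ and $\varrho(x,z)\ge1/10$. Then some $\tau\in[0,20\pi]$ makes $\mu(\{x\})$ and $e^{i\tau\varrho(x,z)}\mu(\{z\})$ point in opposite directions. This gives $v(\mu)\le s-2u$, a contradiction. So $B_\mu$ embeds isometrically in $\mathbb R$, which orders it uniquely up to reversal. Let $h(\mu)$ be the median of $\mu$, which is the same for both orders. By Lemma~\ref{dom}(4) and \eqref{small},
\begin{align*}
\|\mu-a(\mu)\delta_{h(\mu)}\|&\le s+\vartheta(s)(s-2u)\\
&\le s+\sqrt{s^2+4}-c_1-2u\vartheta(2)\\
&\le c_1+2(s-2)-(\sqrt2-1)u\le c_1.
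\end{align*}

\smallskip
{\em Step 3. The map $h$ extends continuously to $\cl E$.} Let $\eta:=\min\{1/\sqrt2,\sqrt{s_0^2-4}/10\}$. If $\mu\in E$, and $f:X\ra[0,1]$ is continuous and equals $1$ on a heavy set, then
\begin{equation}\label{margin}
|\mu(f)|-|\mu(\one-f)|\ge\eta.
\end{equation}
Indeed, on $E_1$ we have $f(p(\mu))=1$, so the left side is at least $G(\mu)$. On $E_2$ it is at least $|\mu(\one)|-2|\mu(\one-f)|\ge v(\mu)-(s-u)\ge u/10$.

Suppose that sequences $(\mu_j)$ and $(\mu_j')$ in $E$ have the same limit $\mu$, while $h(\mu_j)\to x$ and $h(\mu'_j)\to x'\ne x$. We find disjoint closed sets $A$ and $A'$ which, for large $j$, are heavy for $\mu_j$ and $\mu'_j$ respectively. If $\varrho(x,x')>1/4$, take the closed balls of radius $1/8$ about $x$ and $x'$. Otherwise $B_{\mu_j}$ and $B_{\mu'_j}$ eventually lie in the closed ball $I$ of radius $1/2$ about $x$. Identify $I$ with an interval so that $x<x'$, choose $x<z<z'<x'$, and take $A:=I\cap(-\infty,z]$ and $A':=I\cap[z',\infty)$.

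Now let $f:X\ra[0,1]$ be continuous, with $f=1$ on $A$ and $f=0$ on $A'$. By \eqref{margin}, the number $|\mu(f)|-|\mu(\one-f)|$ is both $\ge\eta$ and $\le-\eta$, which is absurd. So the closure of the graph of $h$ is a compact graph over $\cl E$, as required.

\smallskip
Finally, extend $h$ to a neighborhood of $\cl E$ by (T1), and take $F:=Z\cap\cl E$. Then (A) holds on $Z\cap E$, and (B) on $Z\setminus E$.
\end{proof}

For general $X$ we have to pass from a retraction defined on positive measures to a map defined on arbitrary ones. The obstacle is that $\mu\mapsto|\mu|$ is not continuous.

\begin{prop}\label{retract}
If $0<\omega\le1/4$ and $X$ is a neighborhood retract of $P_\omega(X)$, then $\sigma(X)\le\sqrt{4+1/\omega}$.
\end{prop}

\begin{proof}
Put $t:=\omega^{-1/2}\ge2$, $c:=\sqrt{t^2+4}$ and $v(\mu):=|\mu(\one)|$, so that $Z=\{v\ge t\}$. For $\mu\in Z$ let
\[\lambda_\mu:=\omega\,v(\mu)\,|\mu|,\qquad\Psi(\mu):=\{\nu\in P(X):\nu\le\lambda_\mu\}.\]
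The set $\Psi(\mu)$ is closed and convex, and it is nonempty because $\|\lambda_\mu\|\ge1$.

We first check that $\Psi(\mu)\subset P_\omega(X)$. Let $s:=\|\mu\|\ge v(\mu)\ge t$. If $|\mu|(A)\le s/2$, then $|\mu|(A)\le(s-\sqrt{s^2-4})/2$ by Lemma~\ref{gap}(1). Hence, for $\nu\in\Psi(\mu)$,
\[\nu(A)\le\frac{2\omega}{1+\sqrt{1-4/s^2}}\le\frac{2\omega}{1+\sqrt{1-4\omega}}=\frac{1-\sqrt{1-4\omega}}2,\]
and so $\nu(A)\nu(X\setminus A)\le\omega$.

Next, $\Psi$ is lower semicontinuous. Let $\mu_j\to\mu$ in $Z$ and $\nu\in\Psi(\mu)$. It suffices to show that each neighborhood of $\nu$ meets some $\Psi(\mu_j)$. Passing to a subsequence, we may assume that $\lambda_{\mu_j}\to\lambda$. Then $\lambda\ge\lambda_\mu\ge\nu$, because $|\mu|(f)\le\liminf|\mu_j|(f)$ for continuous $f\ge0$. Given $\eta>0$, there is thus a continuous $f:X\ra[0,1]$ with $\|\nu-f\lambda\|<\eta$. We have $f\lambda_{\mu_j}\to f\lambda$, so for large $j$ the mass of $f\lambda_{\mu_j}$ differs from $1$ by less than $\eta$. One of the two segments joining $f\lambda_{\mu_j}$ to $0$ and to $\lambda_{\mu_j}$ contains a probability measure $\nu_j$. Then $\nu_j\in\Psi(\mu_j)$ and $\|\nu_j-f\lambda_{\mu_j}\|<\eta$. Taking $\eta$ small and then $j$ large proves the assertion.

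By Lemma~\ref{dom}(3), $G$ is upper semicontinuous on $K_N$. So
\[F:=\{\mu\in Z:G(\mu)\ge1/\sqrt2,\ \ G(\mu)^2+v(\mu)^2\ge2t^2\}\]
is closed, and it contains $Z\cap W$. For $\mu\in F$, writing $G=G(\mu)$ and $v=v(\mu)$, we have
\[\lambda_\mu(\{p(\mu)\})=\omega v\,\frac{G+\|\mu\|}2\ge\omega\,\frac{G^2+v^2}2\ge1.\]
Thus $\mu\mapsto\delta_{p(\mu)}$ is a continuous selection of $\Psi$ on $F$. By (T2) it extends to a continuous map $\psi:Z\ra P_\omega(X)$. If $r$ is the given neighborhood retraction, then $h:=r\circ\psi$ is defined on a neighborhood of $F$ in $Z$ and equals $p$ on $F$. Hence (A) holds on $F$.

Let $\mu\in Z\setminus F$. If $\|\mu\|\le3/\sqrt2$, then $\kappa(\|\mu\|)\le c_2<c$ and (B) holds. Otherwise $G>1/\sqrt2$, so $G^2+v^2<2t^2$. By Lemma~\ref{dom}(2) and the concavity of the square root,
\[\|\mu\|+|a(\mu)|\le\sqrt{G^2+4}+\sqrt{v^2+4}-c\le2\sqrt{t^2+4}-c=c.\qedhere\]
\end{proof}

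\section{How far. The best constant: Proofs}\label{far}

In this section $N:=\epsilon^{-1/2}\ge\sqrt{17/2}$. We construct $1$-disjointness preserving operators of norm $N$, which are then to be multiplied by $\sqrt\epsilon$.

Given $2\le t\le3/\sqrt2$, let $q>0$ satisfy $q(t+q)=1$. If $\rho\in P(X)$ and $\rho(\{x\})=0$, then Lemma~\ref{gap}(1) shows that
\begin{equation}\label{segment}
(t+b)\delta_x-b\rho\in K_N\qquad(0\le b\le q).
\end{equation}
For $b=q$ this measure has norm $\sqrt{t^2+4}$, yet it tends to $t\delta_x$ as $\rho\to\delta_x$. This cancellation is the device used in \cite[Examples 9.3 and 12.2]{AF}.

\begin{proof}[Proof of Theorem~\ref{pairs}]
In the first case let $t:=2$, and let $x$ be a nonisolated point of $X$. In the second let $t:=3/\sqrt2$, and let $x$ be the vertex of a triod. We must obtain $\dd(T)\ge\kappa(t)$.

Choose $y_*\in Y$ and pairwise disjoint nonempty open sets $U_0,U_1,\dots$ in $Y$ such that each neighborhood of $y_*$ contains all but finitely many of them. In the second case we arrange that each $U_k$ contains a simple closed curve $J_k$. We shall define continuous maps $\Lambda_k:Y\ra K_N$, equal to $t\delta_x$ off $U_k$, such that $\Lambda_k(y)(f)\to tf(x)$ uniformly in $y$ for each $f\in C(X)$. Setting $T_y:=\Lambda_k(y)$ on $U_k$ and $T_y:=t\delta_x$ elsewhere then gives a $1$-disjointness preserving operator.

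Say that $\Lambda_k$ {\em runs to} $\mu$ if $\Lambda_k=(1-\phi)t\delta_x+\phi\mu$, where $\phi:Y\ra[0,1]$ is continuous, vanishes off $U_k$, and equals $1$ at a point $y_k$. Let $\Lambda_0$ run to $N\delta_x$, so that $\|T\|=N$. For odd $k$, let $\Lambda_k$ run to $(t+q)\delta_x-q\delta_{x_k}$, where $x_k\ne x$ and $x_k\to x$. For even $k\ge2$, in the first case, let $\Lambda_k$ run to $2\rho_k$, where $\rho_k$ is the uniform probability on $k$ points within $1/k$ of $x$.

In the second case, identify the triod with three segments in the plane issuing from $x=0$, and place a point at each tip. Two of these points can be exchanged without collisions: move the first to the middle of the third segment, the second to the first tip, and then the first to the second tip. Two such exchanges give paths $\xi_1,\xi_2,\xi_3$ in the triod, defined on $[0,1]$ and distinct at each time, with $\xi_j(1)=\xi_{j+1}(0)$ (indices modulo $3$). The formula
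\[\Lambda(re^{2\pi i\tau}):=\frac t3\sum_{j=1}^3\delta_{r\xi_j(\tau)}\qquad(0\le r,\tau\le1)\]
defines a continuous map on the closed unit disc. Its values lie in $K_N$ because $2t^2/9=1$. By Tietze's theorem there is a continuous map $\phi_k$ from $Y$ to this disc which vanishes off $U_k$ and takes $J_k$ homeomorphically onto the unit circle. For even $k\ge2$ put $\Lambda_k(y):=\Lambda(\phi_k(y)/k)$.

Now let $S_y=a(y)\delta_{h(y)}$ be a weighted composition map, and put $c:=\|T-S\|$. For odd $k$ we have $|a(y_k)|\ge\sqrt{t^2+4}-c$, so
\[|a(y_*)|\ge\sqrt{t^2+4}-c.\]
It remains to prove that $|a(y_*)|\le c-t$, for then $c\ge\kappa(t)$.

In the first case, \eqref{norm} gives $c\ge2+|a(y_k)|-4/k$ for even $k\ge2$, and we let $k\to\infty$. In the second case it suffices to find, for each even $k\ge2$, a point $y\in J_k$ with $\|T_y-S_y\|=t+|a(y)|$. If there is none, then for all $y\in J_k$ we have $a(y)\ne0$ and $h(y)$ is one of the three atoms of $T_y$. Parametrize $J_k$ by $\phi_k(y(\tau))=e^{2\pi i\tau}$. By continuity, $h(y(\tau))=\xi_j(\tau)/k$ with $j$ independent of $\tau$. This is impossible, since $y(0)=y(1)$ and $\xi_j(0)\ne\xi_j(1)$.
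\end{proof}

\begin{prop}\label{converse}
Let $Y:=K_N$, and let $T$ be the operator of norm $N$ given by $(Tf)(\mu):=\mu(f)$. If $2/9\le\omega\le1/4$ and $\dd(T)<\sqrt{4+1/\omega}$, then $X$ is a neighborhood retract of $P_\omega(X)$.
\end{prop}

\begin{proof}
Put $t:=\omega^{-1/2}$. Take a weighted composition map $S_\mu=a(\mu)\delta_{h(\mu)}$ such that $\eta:=\sqrt{t^2+4}-\|T-S\|>0$. Call $\rho\in P(X)$ {\em thin} if all its atoms have mass less than $\eta/q$. If $\rho$ is thin, $\rho(\{x\})=0$ and $\mu=(t+q)\delta_x-q\rho$, then \eqref{norm} forces
\begin{equation}\label{forced}
|a(\mu)|\ge\eta\quad\text{and}\quad h(\mu)=x.
\end{equation}
Let $X_1$ be the set of $x$ such that $a(t\delta_x)\ne0$ and $h(t\delta_x)=x$. If $x$ is not isolated, we can let $\rho\to\delta_x$ in \eqref{forced}, and so $x\in X_1$.

In fact $X_1$ contains a neighborhood of each nonisolated point $x_0$. By continuity of $a$, there is an open $U\ni x_0$ such that $a(\mu)\ne0$ for all $\mu\in K_N$ carried by $U$ with $\mu(\one)=t$. Let $x\in U$ be isolated, and take a thin $\rho$ carried by the infinite set $U\setminus\{x\}$. Then $h$ is continuous along the segment \eqref{segment}, and takes the value $x$ at $b=q$. As $x$ is isolated, $h$ is constant on the segment, and so $x\in X_1$.

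Consequently $X_0:=X\setminus X_1$ is a finite set of isolated points. For $\nu\in P_\omega(X)$ put
\[r(\nu):=\begin{cases}x&\text{if $x\in X_0$ and $\nu(\{x\})>1/2$,}\\ h(t\nu)&\text{if $\nu(X_0)<1/2$ and $a(t\nu)\ne0$.}\end{cases}\]
These conditions define disjoint open sets which cover $X$, and $r$ is a retraction of their union onto $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is finite, every linear $T$ is continuous. By \cite[Theorem 4.3 and Example 12.1]{AF}, we have $\dd(T)\le2\sqrt\epsilon$ when $\|T\|=1$ and $\epsilon<1/4$, with equality for some $T$ when $Y=[-1,1]$. The bound extends to all $T$ by scaling, with $S=0$ when $\|T\|\le2\sqrt\epsilon$.

If $X$ is infinite and elementary, use Proposition~\ref{elementary} and Theorem~\ref{pairs}. An ANR has finitely many components, all locally connected. So by (T3) an ANR which is not elementary contains a triod, and we use Proposition~\ref{anr} and Theorem~\ref{pairs}.

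Suppose that $X$ is not an ANR. Proposition~\ref{retract} gives $\sigma(X)\le\sqrt{4+1/\omega(X)}$. On the other hand, $X$ is not a neighborhood retract of $P_\omega(X)$ when $\omega(X)<\omega\le1/4$, nor, by (T1), when $\omega=1/4$. Hence the operator of Proposition~\ref{converse} satisfies $\dd(T)\ge\sqrt{4+1/\omega(X)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
Part (1) follows from $c_2<\sqrt8$ and $\omega(X)\le1/4$.

(2) The space $X$ is not an ANR. If $\omega<1/4$, each $\nu\in P_\omega(X)$ has a gap, and hence a median $m(\nu)\in X$. We have $m(\nu)<z$ exactly when $\nu(X\cap(-\infty,z))>1/2$, which is an open condition, and likewise for $m(\nu)>z$. So $m$ is a retraction, and $\omega(X)=1/4$.

(3) We adapt the argument by which a majority operation kills homotopy groups (compare the mixers of van Mill and van de Vel \cite{MV}). Suppose that $\omega(X)>2/9$, and let $r$ be a neighborhood retraction in $P_{2/9}(X)$. Each neighborhood $U$ of a point contains a neighborhood $V$ of it such that $r(\nu)$ is defined and lies in $U$ for all $\nu\in P_{2/9}(X)$ carried by $V$. Define $m:V^3\ra U$ by
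\[m(x_1,x_2,x_3):=r\big((\delta_{x_1}+\delta_{x_2}+\delta_{x_3})/3\big).\]
Let $k\ge1$, and let $f:S^k\ra V$ send the base point to $z$. In $\pi_k(V^3)$, the class of $(f,f,f)$ is the product of those of $(f,z,z)$, $(z,f,z)$ and $(z,z,f)$. The image under $m$ of each of these three maps is contracted in $U$, fixing the base point, by $r(b\delta_f+(1-b)\delta_z)$, $0\le b\le1/3$. So $f=m(f,f,f)$ is null-homotopic in $U$. By (T4), $X$ is an ANR, a contradiction. Hence $\omega(X)=2/9$.
\end{proof}

\section{The values of the constant: Examples}\label{examples}

For $0<g<1$, let $P^g(X):=P_{(1-g^2)/4}(X)$ be the set of probability measures with gap $g$. Put $g(X):=\sqrt{1-4\omega(X)}\in[0,1/3]$. Then $X$ is a neighborhood retract of $P^g(X)$ if $g>g(X)$, and is not if $g<g(X)$. If $g(X)>0$, then $X$ is not an ANR, and
\begin{equation}\label{sigmag}
\sigma(X)^2=4+\frac4{1-g(X)^2}.
\end{equation}

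\begin{ex}\label{odd}
{\em For each odd $n\ge3$, a compact metrizable $X$ with $g(X)=1/n$.}

\medskip
Let $\Gamma$ be the alternating group on $n$ letters, and let $D$ be the disjoint union of the sets $\Gamma/H$ over all proper subgroups $H$. Each proper subgroup fixes a point of $D$. Each orbit has at least $n$ points because $\Gamma$ is simple, and some orbit $D_0$ has exactly $n$. (Similar actions of simple groups serve as obstructions to symmetric operations on finite sets in \cite{MS}.)

Let $L$ be the quotient of $D\times[0,1]\times(\mathbb N\cup\{\infty\})$ in which the first coordinate of $(e,\tau,k)$ is forgotten when $\tau=0$ or $k=\infty$. Thus $L$ consists of closed and open stars $L_k$, $k\in\mathbb N$, with legs indexed by $D$, which converge to a segment. The group $\Gamma$ acts on $L$ through $D$. It also acts freely and isometrically on the connected manifold $M:=SO(n)$, by left multiplication by permutation matrices. We put
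\[X:=(M\times L)/\Gamma,\]
and write $[m,z]$ for the orbit of $(m,z)$. Fix $\eta>0$ with $\|m-\gamma m\|>2\eta$ for all $m\in M$ and all $\gamma\ne1$.

\smallskip
{\em Step 1. For $g>1/n$ there is an equivariant retraction $R:P^g(L)\ra L$.} Put $k(\nu):=k$ if $L_k$ is heavy for $\nu$, and $k(\nu):=\infty$ if no star is heavy. The preimage of each integer is closed and open, so this map is continuous. Put also
\[\tau(\nu):=\frac1g\int_0^1\big(g-\nu(\{\tau\le b\})\big)^+\,db.\]
This is continuous in $\nu$, since distribution functions converge almost everywhere under weak$^*$ convergence. At a point mass it equals the coordinate $\tau$ of the point. It vanishes if $\nu(\{\tau=0\})\ge g$.

Consider the open set of those $\nu$ with $k:=k(\nu)<\infty$ and $\tau(\nu)>0$. For $A\subset D$ let $U_A:=\{(e,\tau,k):e\in A,\ \tau>0\}$, and put
\[\mathcal F(\nu):=\{A\subset D:U_A\text{ is heavy for }\nu\}.\]
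The vertex $o$ of $L_k$ has mass less than $g$. So the open set $U_A$ is heavy if and only if the closed set $U_A\cup\{o\}$ is. It follows that $\mathcal F(\nu)$ is locally constant and contains $D$. If $e$ belongs to a minimal member of $\mathcal F(\nu)$, then $\nu(U_{\{e\}})\ge g$. The union of the minimal members is therefore nonempty and has at most $1/g<n$ points, so it is not $\Gamma$-invariant. Hence the stabilizer of $\mathcal F(\nu)$ is a proper subgroup.

We can assign equivariantly a point $e(\mathcal F)\in D$ to each family $\mathcal F$ of subsets of $D$ with proper stabilizer. To do so, take one family in each orbit, choose a point fixed by its stabilizer, and translate. For the family of all sets containing a given point, choose that point. Now
\[R(\nu):=\big(e(\mathcal F(\nu)),\tau(\nu),k(\nu)\big)\]
is the required retraction. Its first coordinate is needed only on the open set above, where it is locally constant.

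\smallskip
{\em Step 2. For $g>1/n$, $X$ is a neighborhood retract of $P^g(X)$.} Fix $g'\in(1/n,g)$. For $m\in M$ and $\nu\in P^g(X)$, define a measure $\nu^m$ on $L$ by
\[\nu^m(f):=\int_X\sum_{\gamma\in\Gamma}\Big(1-\frac{\|m-\gamma m'\|}\eta\Big)^+f(\gamma z)\,d\nu([m',z]).\]
It is continuous in $(m,\nu)$ and equivariant in $m$. At most one term of the sum is nonzero, so $\nu^m$ is the image under a Borel map of a positive measure dominated by $\nu$. Thus, of any two complementary Borel subsets of $L$, one has $\nu^m$-mass at most $(1-g)/2$. Consequently $\nu^m/\|\nu^m\|\in P^{g'}(L)$ whenever
\begin{equation}\label{mass}
\|\nu^m\|>(1-g)/(1-g').
\end{equation}
The manifold $M/\Gamma$ is an ANR, so the projection $X\ra M/\Gamma$ extends to a map $\beta$ on a neighborhood of $X$ in $P^g(X)$. Take any $m$ in the orbit $\beta(\nu)$. On the smaller neighborhood of $X$ where \eqref{mass} holds, put $r(\nu):=[m,R(\nu^m/\|\nu^m\|)]$. This does not depend on the choice of $m$, and $r$ is a retraction.

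\smallskip
{\em Step 3. $X$ is not a neighborhood retract of $P^{1/n}(X)$.} Since $n$ is odd, the measures
\[\nu_k(m,\tau):=\frac1n\sum_{e\in D_0}\delta_{[m,(e,\tau,k)]}\]
have gap $1/n$. They depend continuously on $(m,\tau,k)$, are point masses when $\tau=0$ or $k=\infty$, and satisfy $\nu_k(\gamma m,\tau)=\nu_k(m,\tau)$.

Suppose that $r$ is a neighborhood retraction. For large $k$, the map $r\circ\nu_k$ is defined on all of $M\times[0,1]$ and is uniformly close to $\nu_\infty$. Its values lie in the closed and open set $(M\times L_k)/\Gamma$ when $\tau=0$, and hence always, by connectedness. So, for a fixed large $k$, the point $r(\nu_k(m,1))$ has a unique representative $(m',(e,\tau,k))$ with $\|m-m'\|<\eta$, and in it $\tau>0$. The map $m\mapsto e$ is continuous and equivariant. As $M$ is connected, this map is constant, and its value is fixed by $\Gamma$. But $D$ has no such point.
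\end{ex}

\section{The values of the constant: Proofs}\label{discrete}

It remains to show that $g(X)$ takes few values. The reason is that the gap can be widened continuously, except at certain thresholds which do not depend on $X$.

\begin{prop}\label{widen}
For each $g_0\in(0,1)$ there is a finite set $V\subset\mathbb Q$ with the following property. If $g_0\le g<g'<1$ and $V\cap[g,g')=\emptyset$, then for every metrizable $X$ there is a continuous map $P^g(X)\ra P^{g'}(X)$ which fixes the point masses.

Such a map also exists when $1/5<g<g'=1/3$.
\end{prop}

\begin{proof}
Write $[k]:=\{1,\dots,k\}$ and $w(A):=\sum_{i\in A}w_i$. Given $g\ge g_0$, call $A$ {\em winning} for $w$ if $w(A)\ge(1+g)/2$. A {\em position} is a vector $w\in[g_0,1]^k$ with $w([k])\le1$ such that, for each $A\subset[k]$, either $A$ or its complement is winning. A {\em refinement} of $w$ is a position $w'\in\mathbb R^l$ together with a map $\pi:[l]\ra[k]$ such that $\pi_*w'\le w$, where $(\pi_*w')_i:=w'(\pi^{-1}(i))$. It is {\em proper} if $\pi$ is not bijective. The {\em rank} $\sum_i(2\lfloor w_i/g_0\rfloor-1)$ of a position is a positive integer, at most $2/g_0$, and it drops under proper refinement.

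Let $\Delta_k:=\{(v,b)\in[0,1]^k\times[0,1]:v([k])\le1\}$. For $Q\subset\Delta_l$ put
\[\pi[Q]:=\{(v,b)\in\Delta_k:\pi_*v'\le v\text{ for some }(v',b)\in Q\}.\]
By induction on the rank, define $Q(w)$ as the set of $(v,b)\in\Delta_k$ such that
\begin{itemize}
\item $v(A)\ge(1+b)/2$ for each winning set $A$ of $w$, and
\item $(v,b)\in\pi[Q(w')]$ for each proper refinement $(w',\pi)$ of $w$.
\end{itemize}
These sets have the following three properties.

\smallskip
(i) {\em Each $Q(w)$ contains $(w,g)$ and is stable under decreasing $b$ in $[0,1]$. As $g\ge g_0$ and $w$ vary, the $Q(w)$ form a finite family of convex polytopes with rational vertices.} This follows by induction on the rank. There are only finitely many possible $k$, $A$ and $\pi$, and rational polytopes are preserved by finite intersections and by $Q\mapsto\pi[Q]$.

\smallskip
(ii) {\em $Q(w)\subset\pi[Q(w')]$ for every refinement.} Only the case of bijective $\pi$ needs proof, and we may relabel so that $\pi$ is the identity. Then winning sets and proper refinements of $w'$ are also those of $w$, so $Q(w)\subset Q(w')$.

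\smallskip
(iii) {\em If positions $w^j$ converge to $w$, then $w$ is a position and $Q(w)\subset Q(w^j)$ for large $j$.} The first claim is clear. For the second we use induction on the rank of $w$. For large $j$, the winning sets of $w^j$ are winning for $w$. So if the claim fails, then along a subsequence there are proper refinements $(z^j,\pi)$ of $w^j$, with $\pi$ fixed and $z^j\to z$, such that $Q(w)\not\subset\pi[Q(z^j)]$. But $(z,\pi)$ is a proper refinement of $w$, so by induction $Q(w)\subset\pi[Q(z)]\subset\pi[Q(z^j)]$ for large $j$. This is a contradiction.

\smallskip
Let $V$ be the set of maxima of the coordinate $b$ on the polytopes in (i). If $V\cap[g,g')=\emptyset$, then by (i)
\begin{equation}\label{feasible}
\text{for each position $w$ there is $v$ with $(v,g')\in Q(w)$.}
\end{equation}
We now derive the required map from \eqref{feasible}. For $\mu\in P^g(X)$, let $x_1,\dots,x_k$ be its atoms of mass at least $g_0$. Their masses form a position $w$, by Lemma~\ref{gap}(2). Put
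\[\Psi(\mu):=\Big\{\nu\in P(X):\nu\ge\sum_iv_i\delta_{x_i}\text{ for some }(v,g')\in Q(w)\Big\}.\]
This set is nonempty, compact and convex, and does not depend on the order of the atoms. By Lemma~\ref{gap}(2), a set which is heavy for $\mu$ has $\nu$-mass at least $(1+g')/2$ for each $\nu\in\Psi(\mu)$. Hence $\Psi(\mu)\subset P^{g'}(X)$. Also $\delta_x\in\Psi(\delta_x)$. By (T2), it suffices to show that $\Psi$ is lower semicontinuous.

Let $\mu_j\to\mu$ and $\nu\in\Psi(\mu)$. After passing to a subsequence, each $\mu_j$ has the same number $l$ of atoms $x^j_i$ of mass $w^j_i\ge g_0$, with $x_i^j\to x'_i$ and $w^j\to w'$. Then $\sum_iw'_i\delta_{x'_i}\le\mu$. So $x'_i=x_{\pi(i)}$ for some $\pi$, and $(w',\pi)$ is a refinement of $w$. By (ii) there is $(v',g')\in Q(w')$ with $\sum_iv'_i\delta_{x'_i}\le\nu$. By (iii), the measures
\[\nu+\sum_iv'_i\big(\delta_{x_i^j}-\delta_{x'_i}\big)\]
belong to $\Psi(\mu_j)$ for large $j$, and they converge to $\nu$. This proves the first part.

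\smallskip
For the second part take $g_0=g>1/5$. We verify \eqref{feasible} for $g'=1/3$ directly. A winning set weighs more than $3/5$, so it omits at most one index, and therefore $k\le3$. We define a vector $v(w)$ in each case.
\begin{itemize}
\item If $k=3$, then all pairs are winning, no singleton is, and $w([3])>9/10$. Let $v(w):=(1/3,1/3,1/3)$.
\item If $k=2$, then one index is winning, its weight is less than $4/5$, and $w([2])>4/5$. Let $v(w)$ be $2/3$ at that index and $1/3$ at the other.
\item If $k=1$, let $v(w):=1$ if $w_1>4/5$, and $v(w):=2/3$ otherwise.
\end{itemize}
Winning sets have $v(w)$-weight at least $2/3$. Let $(w',\pi)$ be a refinement of $w$, and note that $\pi$ sends winning sets to winning sets. If $k=3$, this forces $\pi$ to be bijective. If $k=2$, the preimage of the winning index is winning and weighs less than $4/5$, so its $v(w')$-weight is exactly $2/3$. If $k=1$ and $w_1\le4/5$, then $l=1$ and $w'_1\le4/5$. Thus $\pi_*v(w')\le v(w)$ in every case. By induction on the rank, $(v(w),1/3)\in Q(w)$.
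\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
By Theorem~\ref{main} and Corollary~\ref{explicit}, the spaces with $g(X)=0$ give exactly the values $2$, $c_1$, $c_2$ and $\sqrt8$.

Suppose that $g(X)>g_0>0$, and let $V$ be as in Proposition~\ref{widen}. If $g(X)\notin V$, choose $g_0\le g<g(X)<g'<1$ with $V\cap[g,g')=\emptyset$. Composing the map $P^g(X)\ra P^{g'}(X)$ with a neighborhood retraction shows that $X$ is a neighborhood retract of $P^g(X)$, which is false. So $g(X)\in V$. In the same way, the second part of the proposition excludes $1/5<g(X)<1/3$.

The positive values of $g(X)$ are therefore rational, and only finitely many of them exceed any given positive number. By Example~\ref{odd} they include $1/n$ for all odd $n\ge3$. Hence they form a sequence decreasing to $0$ which starts with $1/3$ and $1/5$. The theorem now follows from \eqref{sigmag}.
\end{proof}

\end{document}
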